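\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MA}{\mathsf{MA}}
\newcommand{\QCMA}{\mathsf{QCMA}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\Comp}{\textnormal{\textsc{Comp}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}

\title{Round Hierarchy Theorems for Total Functions\\ in Merlin--Arthur Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a classical proof cannot replace a round of communication, even for \emph{total} functions and even when the players are \emph{quantum}. Alice and Bob alternately hold polynomial maps $Q_0,\dots,Q_k$, of total description length $N$, and want to know whether $Q_k\circ\cdots\circ Q_0$ is identically zero. Evaluating at a random point answers this with $k$ messages and $\polylog(N)$ bits. We show that, for every constant $k$, protocols with $k-1$ messages have cost $N^{\Omega(1)}$. This holds even if an all-knowing Merlin gives both players a classical proof, all messages are quantum, and the players share unlimited entanglement.

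It follows that the {\bf $\MA$ round hierarchy} and the {\bf $\QCMA$ round hierarchy} are strict at every level, with exponential gaps, for total functions. This settles a question of Klauck and Podder. The first hierarchy was known only for promise problems, and the second was open even for promise problems.
\end{abstract}

\section{Introduction}\label{sec:intro}

Interaction is one of the basic resources of communication complexity. In the absence of a prover its power is well understood: every additional message can reduce the cost of a total function exponentially, for deterministic \cite{DGS87}, randomized \cite{NW93}, and quantum \cite{KNTZ07} protocols.

Much less is known in the Merlin--Arthur ($\MA$) model \cite{BFS86}. Here an untrusted Merlin, who sees both inputs, hands a short proof to Alice and Bob before they toss coins and talk. The standard hard examples, such as pointer chasing, become trivial: Merlin writes down the transcript, each player checks their own part of it, and a single bit finishes the job. If Merlin may send a \emph{quantum} proof ($\QMA$), there is no hierarchy at all. Raz and Shpilka \cite{RS04} showed that one message then suffices, up to a polynomial loss.

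What a classical proof cannot obviously do is anticipate a conversation that depends on coins tossed later. Klauck \cite{Kla11} used this to separate one-way from two-way $\MA$ protocols. Klauck and Podder \cite[Section~5]{KP14} then asked for a complete hierarchy, both for $\MA$ and for $\QCMA$, where the proof is classical and the messages are quantum.

\begin{oq}\label{oq:rounds}
Are $r+1$ messages more powerful than $r$, for every $r$, in $\MA$ and in $\QCMA$ communication?
\end{oq}

Very recently, Huang \cite{Hua26} answered the $\MA$ half of this question for promise problems. The method there needs every message but the last to be classical, and the $\QCMA$ hierarchy is left as a conjecture. The promise also plays a central role. In these separations the players run one random test out of many, and they are promised that either all the tests pass or a large fraction fail. To our knowledge, no total function was known to separate any two levels.

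\begin{oq}\label{oq:total}
Do rounds matter for \emph{total} functions, once Merlin is present?
\end{oq}

We answer both questions with one natural problem.

\begin{defn}[The {\sc Composition Identity} Problem ($\Comp_k$)]\label{def:comp}
Let $s$ be a power of two, and let $d=(\log s)^{k+3}$. The input consists of polynomial maps $Q_0,\dots,Q_k$. Each is a $d$-tuple of polynomials over $\F_2$ in $d$ variables, and each polynomial has at most $s$ monomials, with all exponents less than $s$. Alice holds the maps of even index, and Bob holds those of odd index. They should accept if and only if
\[
Q_k\circ Q_{k-1}\circ\cdots\circ Q_0=0
\]
as a tuple of formal polynomials.
\end{defn}

A polynomial is written as a sum of $s$ terms, each given by a coefficient bit and $d$ exponents. Thus $\Comp_k$ is a total Boolean function on $N=(k+1)ds(1+d\log s)$ bits. The obvious protocol has Alice pick a random point of an extension field, and passes the point back and forth through the maps. It uses $k$ short messages. Our main result is that neither Merlin nor quantum communication, nor the two together, can save one of them.

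\subsection{Round Elimination without a Promise}

Start from a function $g$ that has a cheap deterministic protocol with $k$ messages, and that is hard with fewer. Give the players $t$ instances of $g$, and ask whether all the answers are $0$. When $t$ is large, Merlin cannot afford to list the transcripts. But now the honest players are in trouble as well: without a promise, they must notice a single answer that equals $1$, and this is as hard as Set Disjointness.

\subsubsection*{Checking all instances at once}

Arithmetization makes a single wrong answer visible. The players can locally interpolate their $t$ strategies into polynomial maps whose composition is a univariate polynomial $\Phi$. The residues of $\Phi$ modulo $t$ fixed irreducible polynomials are the $t$ answers. If $Z$ is the product of these moduli, then all the answers are $0$ exactly when $\Phi=Zq$ for some polynomial $q$. For each fixed $q$, this equation is an instance of $\Comp_k$.

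The quotient $q$ depends on both inputs, so neither player knows it. A reduction can guess it, and succeed with probability $2^{-at}$, where $at$ is the length of $q$. At first this looks useless. The factor $a$ is larger than the length of a transcript of $g$, so it would have been cheaper to guess all $t$ transcripts, after which no rounds are needed.

\subsubsection*{Making the quotient cheaper than the transcripts}

We replace each of the $t$ instances by the XOR of $b$ instances. In characteristic two, XOR is addition, which does not increase degrees. So \emph{the quotient stays equally short, while the transcripts become $b$ times longer}. The honest players pay a factor of $b$, and a polylogarithmic $b\gg a$ is enough.

Now suppose that $\Comp_k$ has a cheap $\QCMA$ protocol with too few messages. We repeat the verification in parallel, and guess both the quotient and Merlin's proof. The result is a protocol with no prover, and with the same number of messages, whose correlation with the XOR of all $n=tb$ answers is $2^{-O(at)}$. To reach a contradiction, we construct $g$ so that this correlation can be at most $2^{-\Omega(n)}$.

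That last bound is proved by round elimination. The usual form of this technique adds a constant or inverse-polynomial error for each message removed, which would wipe out an exponentially small correlation. We show how to remove a quantum message while only taking the correlation from $\gamma$ to $\Omega(\gamma^5)$.

\subsection{Our results}

The round elimination step is Theorem~\ref{thm:elim}, the hard function is built in Theorem~\ref{thm:xor}, and the arithmetization is Theorem~\ref{thm:arith}. Together they give the following. The cost of a protocol includes the length of Merlin's proof.

\begin{thm}\label{thm:main}
For every $k\ge1$ there is $\eps_k>0$ such that, for all sufficiently large input lengths $N$:
\begin{description}
\item[Upper bound] $\Comp_k$ has a classical private-coin protocol with $k$ messages, started by Alice, that communicates $O_k(\log^{k+4}N)$ bits and never rejects a yes-instance.
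\item[Lower bound] Every $\QCMA$ protocol for $\Comp_k$ with $k$ messages, started by Bob, has cost at least $N^{\eps_k}$, even with shared entanglement. The same holds for $k-1$ messages, whoever starts.
\end{description}
\end{thm}

\paragraph{Round hierarchies}
Let $\MA_r$ and $\QCMA_r$ be the classes of problems that have $r$-message protocols of cost $\polylog(N)$. The next corollary resolves Open Questions~\ref{oq:rounds} and~\ref{oq:total}, under any convention about who speaks first.

\begin{cor}\label{cor:hier}
For every $r\ge1$ there is an explicit total function such that, for either choice of the starting player, it has a randomized $(r+1)$-message protocol of cost $\polylog(N)$, while every $r$-message $\QCMA$ protocol has cost $N^{\Omega_r(1)}$. Hence total functions witness
\[
\MA_r\subsetneq\MA_{r+1}\qquad\text{and}\qquad\QCMA_r\subsetneq\QCMA_{r+1}.
\]
\end{cor}

\paragraph{Quantum versus classical proofs}
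Klauck and Podder \cite{KP14} found a promise problem for which quantum proofs beat classical proofs when both verifiers are one-way. We remove the promise, and allow the verifier of the classical proof any constant number of messages.

\begin{cor}\label{cor:qma}
For every $r\ge1$ there is a total function that has a one-message $\QMA$ protocol of cost $\polylog(N)$, while every $r$-message $\QCMA$ protocol has cost $N^{\Omega_r(1)}$.
\end{cor}

\paragraph{Oracles}
Many randomized protocols for total functions are deterministic protocols that adaptively call a one-message subroutine, such as a test for equality or for small Hamming distance. Chattopadhyay, Lovett and Vinyals \cite{CLV19} showed that equality tests alone do not capture randomized communication. We show that no family of subroutines with a bounded number of messages does.

An \emph{$r$-message oracle tree of cost $C$} is a binary decision tree of depth at most $C$. Each internal node queries a Boolean function of the two inputs, defined on the inputs that reach the node. That function must have a bounded-error $r$-message protocol (randomized or quantum, started by either player) of cost at most $C$.

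\begin{cor}\label{cor:oracle}
For every $r\ge1$, every $r$-message oracle tree for $\Comp_{r+1}$ has cost $N^{\Omega_r(1)}$.
\end{cor}

\subsection{Related work}

The closest work is Huang's \cite{Hua26}. For every $r$, it gives a promise problem with an $(r+1)$-message randomized protocol of cost $O_r(\log N)$, and an $N^{\Omega_r(1)}$ lower bound for $r$-message $\MA$ protocols, whose last message may be quantum. Corollary~\ref{cor:hier} removes the promise and lets all messages be quantum. In one respect it is weaker: our upper bound is polylogarithmic rather than logarithmic. We use two devices from \cite{Hua26}. One is \emph{table mixing}, which hides one player's input in a large table using selectors and masks held by the other (Definition~\ref{def:mix}). The other is the mirroring step in Corollary~\ref{cor:hier}. Our analysis of table mixing is different. Huang groups the tables by the messages they produce on a list of random tapes, which needs a classical message.

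Certifying many constraints with one univariate polynomial goes back to the $\MA$ protocol of Aaronson and Wigderson \cite{AW09} for Set Disjointness. Trying all values of that polynomial inside a reduction is a technique of Abboud, Rubinstein and Williams \cite{ARW17}. Theorem~\ref{thm:arith} applies these two steps to multi-round protocols. Amplifying a verifier and then guessing the proof is a standard step in $\MA$ lower bounds \cite{Kla03,Kla11}. A different way to remove promises is the cheat-sheet method \cite{ABB16}, which Gavinsky \cite{Gav26} recently used against $\MA$ protocols. We do not use cheat sheets.

Round elimination originates in \cite{MNSW98}; see \cite{KNTZ07,SV08} for quantum versions. Replacing a quantum message by a local measurement on shared entanglement, which succeeds with small probability, is an idea of Jain, Radhakrishnan and Sen \cite{JRS05}. Our Lemma~\ref{lem:filter} combines it with a variant of the smoothing lemma of Datta and Renner \cite{DR09}. Inequality~\eqref{eq:hide} is a random access code bound, in the spirit of \cite{BRW08}. For classical protocols with few rounds, Yu \cite{Yu22} proved a general strong XOR lemma. We need such a bound for entangled quantum players, but only for one function of our choice.

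Finally, the model matters. In \emph{online} $\MA$ communication the sender does not see the proof, and then even the Index function is hard \cite{CCMT14}. In our model Merlin can simply announce the index.

\subsection{Discussion}

Our separations are exponential, but the parameters leave room for improvement.

\paragraph{Logarithmic cost}
The dimension $d$ in Definition~\ref{def:comp} is polylogarithmic mainly because the number $b$ of XORed instances has to exceed the degree of the arithmetization. With constant $d$, the obvious protocol would use only $O_k(\log N)$ bits.
\begin{oq}
Does the lower bound of Theorem~\ref{thm:main} hold when $d$ depends only on $k$?
\end{oq}

\paragraph{Many rounds}
Each round multiplies the degree of the arithmetization, and each eliminated message takes a fifth power of the correlation. Our bounds therefore deteriorate quickly as $k$ grows.
\begin{oq}
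Do the hierarchies remain strict for $r=\Theta(\log N)$ messages?
\end{oq}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Logarithms are to base two, and $[n]=\{1,\dots,n\}$. An expectation with no stated distribution is uniform. We write $\preceq$ for the positive semidefinite order. For a two-party Boolean function $f$, the function $f^{\oplus n}$ is the XOR of $f$ on $n$ input pairs.

\paragraph{Protocols}
In a \emph{$k$-message protocol}, the players receive classical inputs and share a finite-dimensional entangled state that does not depend on those inputs. This includes shared randomness. They take turns sending a total of $k$ quantum registers, whose sizes are fixed in advance and may be zero. Local operations are free. By purification, we may assume that the shared state is pure, and that all operations before the final measurements are isometries.

\paragraph{Merlin}
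In a \emph{$\QCMA$ protocol}, both players also receive the same string $\pi\in\{0,1\}^h$, and the receiver of the last message accepts or rejects. On a yes-instance, some $\pi$ must be accepted with probability at least $2/3$. On a no-instance, every $\pi$ must be accepted with probability at most $1/3$. The \emph{cost} is $h$ plus the number of qubits sent. An \emph{$\MA$ protocol} is the special case with classical messages, and with shared randomness in place of entanglement.

\paragraph{Bias}
A \emph{$(k,S)$-protocol} is a $k$-message protocol with no prover, in which each message has at most $S$ qubits. At the end, both players measure their own registers and output numbers $o_A,o_B\in[-1,1]$. Its \emph{bias} for a function $f$ under a distribution $\mu$ is
\[
\E_{(x,y)\sim\mu}\Big[(-1)^{f(x,y)}\,o_A\,o_B\Big],
\]
where the expectation also covers the measurements. Note that either player can cancel the contribution of a run, without telling the other, by outputting $0$.

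We will use three elementary facts.

\begin{lem}\label{lem:ip}
A protocol with no messages has bias at most $2^{-n/2}$ for the inner product modulo two of uniform $x,y\in\{0,1\}^n$.
\end{lem}
\begin{proof}
Let $\psi$ be the shared state, and let $A_x,B_y$ be the players' observables. The expected product of the outputs is $\langle \alpha_x,\beta_y\rangle$, where $\alpha_x=(A_x\otimes I)\psi$ and $\beta_y=(I\otimes B_y)\psi$ have norm at most $1$. The matrix $((-1)^{x\cdot y})_{x,y}$ has operator norm $2^{n/2}$. So the bias is at most $2^{-2n}\cdot2^{n/2}\cdot2^n$.
\end{proof}

\begin{lem}\label{lem:dom}
Let $\sigma$ be a state on registers $E,M$, where $M$ has at most $S$ qubits, and let $\rho$ be its marginal on $E$. Then $\sigma\preceq4^S\cdot\rho\otimes (I/\dim M)$.
\end{lem}
\begin{proof}
Conjugating $\sigma$ by a uniformly random Pauli operator on $M$ gives $\rho\otimes(I/\dim M)$ on average. This is an average of at most $4^S$ positive semidefinite terms, one of which is $\sigma$.
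\end{proof}

We identify a vector in $\cA\otimes\cB$ with its $\dim\cA\times\dim\cB$ matrix of coefficients $\Psi$. Its norm is the Frobenius norm of $\Psi$, and its marginal on $\cA$ is $\Psi\Psi^\dagger$. Applying an operator $K$ to the second register turns $\Psi$ into $\Psi K^{\top}$. For a density operator $\omega$ on $\cA$, let $\phi_\omega\in\cA\otimes\cA'$ be the unit vector with matrix $\omega^{1/2}$.

\begin{lem}\label{lem:filter}
Let $\psi\in\cA\otimes\cB$ have marginal $\sigma$ on $\cA$. Suppose that $\sigma\preceq\omega/\delta+\Delta$, where $\omega$ is a density operator, $\Delta\succeq0$, and $\delta>0$. Then there are an operator $K:\cA'\to\cB$ of norm at most $1$ and a vector $\psi'$ such that
\[
(I\otimes K)\phi_\omega=\sqrt{\delta}\,\psi'\qquad\text{and}\qquad\|\psi-\psi'\|^2\le\tr\Delta .
\]
\end{lem}
\begin{proof}
Let $\Psi$ be the matrix of $\psi$, and let $G$ be the block row $\big((\omega/\delta)^{1/2}\;\;\Delta^{1/2}\big)$. The hypothesis says that $\Psi\Psi^\dagger\preceq GG^\dagger$. In particular, the range of $\Psi$ lies in that of $G$. So $\Psi=GC$ for $C=G^{+}\Psi$, where $G^+$ is the pseudoinverse. Moreover $CC^\dagger\preceq(G^+G)(G^+G)^\dagger\preceq I$. Splitting $C$ into its two blocks, we get
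\[
\Psi=(\omega/\delta)^{1/2}C_1+\Delta^{1/2}C_2,\qquad\|C_1\|,\|C_2\|\le1 .
\]
Let $\psi'$ be the first summand, and let $K=C_1^\top$. The second summand has squared Frobenius norm at most $\tr\Delta$.
\end{proof}

\section{Removing a Quantum Message}\label{sec:elim}

In this section we show that, once Bob's input is hidden in a large table, his opening message can be removed with only a polynomial loss in the bias.

\begin{defn}[Table mixing, after \cite{Hua26}]\label{def:mix}
Let $\Sigma=\{0,1\}^c$, let $f:\mathcal X\times\Sigma^m\to\{0,1\}$, and let $\mu$ be a distribution on its inputs. For a table $F\in\Sigma^{m\times U}$ and selectors $T\in[U]^m$, write $F(T)=(F_{1,T(1)},\dots,F_{m,T(m)})$.

In the function $f^{\uparrow}$ with \emph{row length} $U$, Alice holds $x\in\mathcal X$, selectors $T$, and a mask $P\in\Sigma^m$. Bob holds $F$. The value is $f(x,F(T)\oplus P)$. To sample from the distribution $\mu^\uparrow$, draw $(x,y)\sim\mu$, draw $T$ and $F$ uniformly and independently, and set $P=y\oplus F(T)$.
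\end{defn}

\begin{thm}\label{thm:elim}
Let $k,S\ge1$ and $U\ge|\Sigma|\,Sm$. Suppose that a $(k,S)$-protocol started by Bob has bias $\gamma>0$ for $f^\uparrow$ under $\mu^\uparrow$. Then some $(k-1,S)$-protocol started by Alice has bias at least $\gamma^5/2^{17}$ for $f$ under $\mu$.
\end{thm}

\begin{proof}
Consider the moment just after Bob's first message. We may assume that Alice has not acted yet, so the joint pure state $\psi_F$ depends only on $F$. Let $\cA$ consist of the message and Alice's part of the shared state, and let $\sigma_F$ be the marginal of $\psi_F$ on $\cA$. The marginal on Alice's part of the shared state does not depend on $F$. By Lemma~\ref{lem:dom}, there is therefore a single density operator $\omega_0$ with
\begin{equation}\label{eq:dom}
\sigma_F\preceq4^S\omega_0\qquad\text{for all }F .
\end{equation}
For $T\in[U]^m$ and $z\in\Sigma^m$, let $\mathcal F_{T,z}=\{F:F(T)=z\}$, and define
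\[
\psi_{T,z}\triangleq\frac{1}{\sqrt{|\mathcal F_{T,z}|}}\sum_{F\in\mathcal F_{T,z}}\psi_F\otimes|F\rangle,
\qquad
\sigma_{T,z}\triangleq\E_{F\in\mathcal F_{T,z}}\sigma_F .
\]
The new register $|F\rangle$ belongs to Bob, and $\sigma_{T,z}$ is the marginal of $\psi_{T,z}$ on $\cA$. Set $\delta=(\gamma/16)^4$.

\subsubsection*{The message reveals little about the selected cells}

We claim the following. If operators $0\preceq\Pi_{T,z}\preceq I$ on $\cA$ satisfy $\E_z\Pi_{T,z}\preceq\delta I$ for every $T$, then
\begin{equation}\label{eq:hide}
\E_{T,z}\tr(\Pi_{T,z}\,\sigma_{T,z})\le4\sqrt\delta .
\end{equation}

Denote the left side by $\eps$, and let $\overline\Pi_F=\E_T\Pi_{T,F(T)}$. Then $\eps=\E_F\tr(\overline\Pi_F\sigma_F)$. Draw $T_1,\dots,T_S$ independently, and put $W=\Pi_{T_1,F(T_1)}\cdots\Pi_{T_S,F(T_S)}$. By Jensen's inequality,
\[
\eps^S\le\E_F\tr\big(\overline\Pi_F^{\,S}\sigma_F\big)=\E_{T_1,\dots,T_S}\E_F\tr(W\sigma_F).
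\]
Cauchy--Schwarz gives $|\tr(W\sigma_F)|^2\le\tr(W^\dagger W\sigma_F)$. Together with \eqref{eq:dom}, this yields
\begin{equation}\label{eq:moment}
\eps^{2S}\le4^S\E_{T_1,\dots,T_S}\tr\Big(\E_F[W^\dagger W]\,\omega_0\Big).
\end{equation}

Fix $T_1,\dots,T_S$, and abbreviate $z_j=F(T_j)$ and $\Pi_j=\Pi_{T_j,z_j}$. Then
\[
W^\dagger W=\Pi_S\cdots\Pi_2\,\Pi_1^2\,\Pi_2\cdots\Pi_S .
\]
If $z_1,\dots,z_S$ were independent and uniform, we could average over $z_1$, then over $z_2$, and so on. Each step would use $\E\Pi_j^2\preceq\E\Pi_j\preceq\delta I$, and the result would be at most $\delta^SI$.

The $z_j$ are dependent only because some cells are selected repeatedly. Let $Sm-\kappa$ be the number of distinct cells selected by $T_1,\dots,T_S$. Every value of $(z_1,\dots,z_S)$ has probability at most $|\Sigma|^{\kappa}$ times its probability under the uniform distribution. Since $W^\dagger W$ is always positive semidefinite,
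\[
\E_F[W^\dagger W]\preceq|\Sigma|^{\kappa}\,\delta^S I .
\]
Now reveal the $Sm$ selectors one at a time. Whatever the past, each one repeats an earlier cell with probability at most $S/U$. Hence
\[
\E|\Sigma|^\kappa\le\big(1+|\Sigma|S/U\big)^{Sm}\le e^{S}.
\]
Substituting into \eqref{eq:moment} gives $\eps^2\le4e\delta$, which proves \eqref{eq:hide}.

\subsubsection*{Duality}

For each $T$, consider the semidefinite program
\[
\eps_T\triangleq\max\Big\{\E_z\tr(\Pi_z\sigma_{T,z})\;:\;0\preceq\Pi_z\preceq I\text{ for all }z,\;\;\E_z\Pi_z\preceq\delta I\Big\}.
\]
We have $\eps_T\le1$, and \eqref{eq:hide} shows that $\E_T\eps_T\le4\sqrt\delta$. The dual program is
\[
\min\Big\{\delta\tr\Lambda+\E_z\tr\Delta_z\;:\;\Lambda\succeq0,\;\;\Delta_z\succeq0\text{ and }\sigma_{T,z}\preceq\Lambda+\Delta_z\text{ for all }z\Big\}.
\]
The choice $\Pi_z=\frac\delta2I$ is strictly feasible for the primal. By Slater's theorem, the dual optimum is attained and equals $\eps_T$. An optimal $\Lambda$ has trace at most $1/\delta$, so $\Lambda\preceq\omega_T/\delta$ for some density operator $\omega_T$. We have found operators $\Delta_{T,z}\succeq0$ with
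\[
\sigma_{T,z}\preceq\omega_T/\delta+\Delta_{T,z},\qquad\E_{T,z}\tr\Delta_{T,z}\le4\sqrt\delta .
\]
Lemma~\ref{lem:filter} now supplies operators $K_{T,z}$ of norm at most $1$, and vectors $\psi'_{T,z}$, such that
\begin{equation}\label{eq:close}
(I\otimes K_{T,z})\phi_{\omega_T}=\sqrt\delta\,\psi'_{T,z},\qquad\E_{T,z}\|\psi_{T,z}-\psi'_{T,z}\|^2\le4\sqrt\delta .
\end{equation}

\subsubsection*{The protocol}

On input $(x,y)$ for $f$, the players do the following.
\begin{enumerate}
\item They share uniformly random $T$ and $P$, and the state $\phi_{\omega_T}$. Alice holds $\cA$ and Bob holds $\cA'$. None of this depends on the input.
\item Bob sets $z=y\oplus P$. He performs a two-outcome measurement whose outcome \emph{success} applies $K_{T,z}$. This is possible because $\|K_{T,z}\|\le1$.
\item They run the original protocol from its second message on. Alice uses the input $(x,T,P)$, and Bob controls his operations on the register $|F\rangle$.
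\item They produce the outputs of the original protocol, with one exception. If Bob's measurement failed, he carries out step 3 on an arbitrary fixed state and outputs $0$.
\end{enumerate}
This is a $(k-1,S)$-protocol started by Alice.

\subsubsection*{Analysis}

Fix $x,T,P$. There is a Hermitian operator $O=O_{x,T,P}$ of norm at most $1$ with the following property: if step 3 begins in the state $\varphi$, the expected product of the original outputs is $\langle\varphi|O|\varphi\rangle$.

Under $\mu^\uparrow$, the pair $(T,P)$ is uniform and independent of $(x,y)$. Given all of these, $F$ is uniform in $\mathcal F_{T,z}$, where $z=y\oplus P$. So the old bias $\gamma$ and the new bias $\gamma'$ are
\[
\gamma=\E\Big[(-1)^{f(x,y)}\langle\psi_{T,z}|O|\psi_{T,z}\rangle\Big],
\qquad
\gamma'=\delta\cdot\E\Big[(-1)^{f(x,y)}\langle\psi'_{T,z}|O|\psi'_{T,z}\rangle\Big],
\]
where both expectations are over the same distribution of $(x,y,T,P)$. The two quadratic forms differ by at most $2\theta+\theta^2$, where $\theta=\|\psi_{T,z}-\psi'_{T,z}\|$. The pair $(T,z)$ is uniform, so \eqref{eq:close} gives
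\[
\E[2\theta+\theta^2]\le4\delta^{1/4}+4\delta^{1/2}\le8\delta^{1/4}=\gamma/2 .
\]
Therefore $\gamma'\ge\delta\gamma/2=\gamma^5/2^{17}$.
\end{proof}

\section{A Function with a Hard XOR}\label{sec:xor}

In this section we iterate Theorem~\ref{thm:elim}, starting from the inner product.

A deterministic $k$-message protocol has $k+1$ \emph{turns}, taken alternately. In turn $i\le k$, a player sends a $c$-bit word that depends on that player's input and on the previous $i-1$ words. In turn $k+1$, the receiver of the last message computes the output bit in the same way. We extend these rules arbitrarily to histories that never occur.

\begin{thm}\label{thm:xor}
For every $k\ge1$ there is a constant $C_k$ with the following property. For every integer $S\ge2$, there are a two-party Boolean function $g_k$ and a distribution $\mu_k$ on its inputs such that:
\begin{enumerate}
\item $g_k$ has a deterministic $k$-message protocol, started by Alice, with words of $c_k\le C_k\log S$ bits;
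\item $\Pr_{\mu_k}[g_k=1]=1/4$;
\item for every $1\le n\le S$, every $(k,S)$-protocol started by Bob has bias at most
\[
\beta_k(n)\triangleq32\cdot2^{-n/(2\cdot5^k)}
\]
for $g_k^{\oplus n}$ under $\mu_k^{\,n}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $k$.

\subsubsection*{The function to be mixed}

We first define a function $f:\mathcal X\times\Sigma^m\to\{0,1\}$ and a distribution $\mu$ with $\Pr_\mu[f=1]=1/4$, such that
\begin{equation}\label{eq:ind}
\begin{gathered}
\text{for all $n\le S$, every $(k-1,S)$-protocol started by Alice}\\
\text{has bias at most $\beta_{k-1}(n)$ for $f^{\oplus n}$ under $\mu^n$.}
\end{gathered}
\end{equation}

For $k=1$, let $f$ be the AND of two uniform bits, with $\Sigma=\{0,1\}$ and $m=1$. Then \eqref{eq:ind} follows from Lemma~\ref{lem:ip}.

For $k\ge2$, take $g_{k-1}$ with the players exchanged, so that Bob takes the odd turns among $1,\dots,k$. Let $\Sigma=\{0,1\}^{c_{k-1}}$. Bob's input determines his \emph{strategy} $y\in\Sigma^m$. It has one entry for each pair $\alpha=(i,H)$ of an odd turn $i\le k$ and a history $H\in\Sigma^{i-1}$. The entry is the word he would send or, for $i=k$, a word whose first bit is his output. Thus $m\le k|\Sigma|^{k-1}$.

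Let $f(x,y)$ be the output when Alice has input $x$ and Bob follows the strategy $y$, and let $\mu$ be the distribution induced by $\mu_{k-1}$. Bob can compute his strategy from his original input. So a protocol for $f^{\oplus n}$ yields one with the same bias for the exchanged $g_{k-1}^{\oplus n}$, and \eqref{eq:ind} follows from the induction hypothesis.

\subsubsection*{Construction}

Let $U$ be the least power of two with $U\ge|\Sigma|S^2m$. Define $g_k\triangleq f^\uparrow$ and $\mu_k\triangleq\mu^\uparrow$, with row length $U$.

\subsubsection*{Analysis}

\begin{description}
\item[Property 1] For $k=1$, Alice sends all of $(x,T,P)$, and Bob computes the answer. This takes $\log U+2=O(\log S)$ bits.

For $k\ge2$, Alice opens by sending $(T(\alpha),P_\alpha)$, where $\alpha$ consists of turn $1$ and the empty history. The players then simulate the protocol for $f$. Whenever Alice sends a word, she appends $(T(\alpha),P_\alpha)$, where $\alpha$ consists of Bob's next turn and the history so far. Bob recovers the entry that he needs as $y_\alpha=F_{\alpha,T(\alpha)}\oplus P_\alpha$. There are $k$ messages, each padded to $c_k=2c_{k-1}+\log U$ bits. Since $\log U\le kc_{k-1}+2\log S+\log k+1$, we have $c_k=O_k(\log S)$.

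\item[Property 2] Under $\mu^\uparrow$ we have $F(T)\oplus P=y$, so the value of $g_k$ is $f(x,y)$.

\item[Property 3] Stacking the $n$ tables identifies $(f^\uparrow)^{\oplus n}$ with $(f^{\oplus n})^\uparrow$, and $(\mu^\uparrow)^n$ with $(\mu^n)^\uparrow$. The stacked table has $nm\le Sm$ rows, so $U$ is large enough for Theorem~\ref{thm:elim}. A bias greater than $\beta_k(n)$ would give a $(k-1,S)$-protocol for $f^{\oplus n}$, started by Alice, with bias greater than
\[
\beta_k(n)^5/2^{17}=2^{8}\cdot2^{-n/(2\cdot5^{k-1})}>\beta_{k-1}(n).
\]
This contradicts \eqref{eq:ind}.\qedhere
\end{description}
\end{proof}

\section{From Protocols to Polynomial Identities}\label{sec:arith}

In this section we encode $t$ groups of $b$ instances as one composition of polynomial maps. The point of the statement is that the parameter $a$ does not depend on $b$.

\begin{thm}\label{thm:arith}
Let $g$ have a deterministic $k$-message protocol with $c$-bit words, started by Alice. Let $t\ge8$ and $b\ge1$, and set
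\[
\ell=2\lceil\log t\rceil,\qquad a=\ell\,(kc+1)^k .
\]
Suppose that the parameters of $\Comp_k$ satisfy $d\ge1+bkc$ and $s\ge3abt\,2^{kc}$. Given inputs $(x_{e,j},y_{e,j})$ for $e\in[t]$ and $j\in[b]$, and a public polynomial $q\in\F_2[\tau]$ of degree less than $at$, the players can construct an instance of $\Comp_k$ without communicating. Writing $v_e=\bigoplus_{j}g(x_{e,j},y_{e,j})$, we have:
\begin{description}
\item[Completeness] if $v_1=\dots=v_t=0$, then some $q$ gives a yes-instance; and
\item[Soundness] if some $v_e=1$, then every $q$ gives a no-instance.
\end{description}
\end{thm}

\begin{proof}
The polynomial $\tau^{2^\ell}-\tau$ is a product of distinct irreducible polynomials over $\F_2$, each of degree at most $\ell$. There are at least $2^\ell/\ell\ge t$ of them. Fix $t$ of them, $p_1,\dots,p_t$. Their product $Z$ has degree at most $L\triangleq t\ell$.

\subsubsection*{Arithmetization}

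Consider turn $i\in[k+1]$ of the protocol on instance $(e,j)$. Each bit produced in this turn is a Boolean function of the $(i-1)c$ bits of history. The player who takes the turn knows this function, and writes it as a multilinear polynomial over $\F_2$. Let $R_{e,j,i}$ be the resulting tuple of polynomials. It has $c$ entries if $i\le k$, and one entry if $i=k+1$.

Apply the Chinese Remainder Theorem to each coefficient. This gives a tuple $R_{j,i}$ of polynomials, multilinear in the history variables and of degree less than $L$ in $\tau$, such that
\begin{equation}\label{eq:crt}
R_{j,i}\equiv R_{e,j,i}\pmod{p_e}\qquad\text{for every }e\in[t].
\end{equation}

\subsubsection*{The maps}

Among the $d$ variables, designate one as $\tau$. Also designate disjoint blocks $u_{j,i}$ of $c$ further variables, for $j\in[b]$ and $i\in[k]$.

For $i\in[k]$, the map $Q_{i-1}$ replaces each block $u_{j,i}$ by $R_{j,i}(\tau,u_{j,1},\dots,u_{j,i-1})$, and leaves all other coordinates unchanged. The first coordinate of $Q_k$ is
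\[
Z(\tau)\,q(\tau)+\sum_{j=1}^bR_{j,k+1}(\tau,u_{j,1},\dots,u_{j,k}),
\]
and its other coordinates are zero. Alice takes the odd turns, so she can write down the maps of even index, and Bob can write down the others.

Each entry of $R_{j,i}$ has at most $L2^{kc}$ monomials, and $\deg(Zq)<L+at\le2at$. So every polynomial has at most $bL2^{kc}+2at\le s$ monomials, and all exponents are less than $s$. This is a legal instance of $\Comp_k$.

\subsubsection*{Analysis}

We claim that, after $Q_0,\dots,Q_{i-1}$ are applied, the block $u_{j,i}$ holds polynomials in $\tau$ alone, and that they have two properties. Their degrees are at most $(kc+1)^{i-1}L$, and their residues modulo $p_e$ are the bits of the $i$-th message on instance $(e,j)$.

Both follow by induction on $i$. The statement about residues is \eqref{eq:crt}. For the degree, the case $i=1$ is immediate. For $i\ge2$, each monomial of $R_{j,i}$ is a power of $\tau$ times at most $kc$ earlier entries, and $L+kc\,(kc+1)^{i-2}L\le(kc+1)^{i-1}L$.

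The same argument applies to turn $k+1$. Summing over $j$ does not increase the degree. Hence the composition $Q_k\circ\dots\circ Q_0$ equals $(Zq+\Phi,0,\dots,0)$, where $\Phi\in\F_2[\tau]$ does not depend on $q$, and
\[
\deg\Phi\le(kc+1)^kL=at,\qquad\Phi\equiv v_e\pmod{p_e}\quad\text{for all }e .
\]
\begin{description}
\item[Completeness] If all $v_e$ are $0$, then $Z$ divides $\Phi$. The quotient $q=\Phi/Z$ has degree less than $at$, and $Zq+\Phi=0$.
\item[Soundness] If $v_e=1$, then $Zq+\Phi\equiv1\pmod{p_e}$ for every $q$.\qedhere
\end{description}
\end{proof}

\section{Composition Identity}\label{sec:main}

In this section we combine the pieces.

\begin{proof}(of Theorem~\ref{thm:main})
Throughout, $k$ is fixed, $s$ is sufficiently large, and asymptotic notation may hide a dependence on $k$. Note that $N=s\cdot\polylog(s)$.

\subsubsection*{The upper bound}

The composition has total degree at most $(ds)^{k+1}$. Let $\mathbb K$ be the smallest field of characteristic two with at least $3(ds)^{k+1}$ elements. Alice draws $\xi\in\mathbb K^d$ uniformly. For $i=1,\dots,k$, the $i$-th message is $(Q_{i-1}\circ\dots\circ Q_0)(\xi)$. The last receiver applies $Q_k$, and accepts if the result is zero. A yes-instance is always accepted. By the Schwartz--Zippel Lemma, a no-instance is accepted with probability at most $1/3$. The communication is $kd\log|\mathbb K|=O(\log^{k+4}N)$ bits.

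\subsubsection*{Parameters for the lower bound}

Let $t=\lfloor s^{1/(3kC_k+2)}\rfloor$ and $S=t^3$. Take $g=g_k$, $\mu=\mu_k$ and $c=c_k\le3C_k\log t$ from Theorem~\ref{thm:xor}. Let $a=O(\log^{k+1}t)$ be as in Theorem~\ref{thm:arith}, and set
\[
b=2\cdot5^k(a+3),\qquad n=tb,\qquad\eta=2^{-(a+2)t-2}.
\]
Since $s$ is large, we have
\[
1+bkc=O(\log^{k+2}s)\le d,\qquad3abt\,2^{kc}\le t^{3kC_k+2}\le s,\qquad n\le S .
\]
So Theorem~\ref{thm:arith} applies. Also, by Theorem~\ref{thm:xor}, every $(k,S)$-protocol started by Bob has bias at most
\begin{equation}\label{eq:upper}
\beta_k(n)=32\cdot2^{-(a+3)t}<\eta
\end{equation}
for $g^{\oplus n}$ under $\mu^n$. The last inequality uses $t\ge8$.

\subsubsection*{The reduction}

Suppose that $\Comp_k$ has a $k$-message $\QCMA$ protocol, started by Bob, of cost at most $t$. Run $J=18\log(1/\eta)$ copies of the verification in parallel, with the same proof and with independent copies of the shared state, and take a majority vote. The proof is classical, so the runs are independent for each fixed proof. By Hoeffding's inequality, the completeness and soundness errors are now at most $e^{-J/18}\le\eta$. There are still $k$ messages, each of at most $Jt=O(at^2)\le S$ qubits.

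Given $n$ instances of $g$, arranged in $t$ groups of $b$, the players proceed as follows.
\begin{enumerate}
\item Using shared randomness, they draw a uniform polynomial $q$ of degree less than $at$, and a uniform proof string $\pi$.
\item They build the instance of Theorem~\ref{thm:arith} for $q$, and run the amplified verification with the proof $\pi$.
\item The receiver of the last message outputs $1$ on acceptance and $0$ on rejection. The other player outputs $1$.
\end{enumerate}
This is a $(k,S)$-protocol started by Bob.

\subsubsection*{Analysis}

Under $\mu^n$, the bits $v_1,\dots,v_t$ are independent. Each is the XOR of $b$ independent bits that equal $1$ with probability $1/4$, so it equals $0$ with probability $\frac12+2^{-b-1}$. Thus all of them vanish with probability at least $2^{-t}$.

If they all vanish, then $g^{\oplus n}=0$. The players guess a good $q$ and a good $\pi$ with probability at least $2^{-at}\cdot2^{-t}$, and then they accept with probability at least $1/2$. These inputs contribute at least
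\[
2^{-t}\cdot2^{-at}\cdot2^{-t}\cdot\tfrac12=2\eta
\]
to the bias. On all other inputs, every $q$ gives a no-instance, which is accepted with probability at most $\eta$ for every $\pi$. These inputs contribute at least $-\eta$.

The bias is therefore at least $\eta$, contradicting \eqref{eq:upper}. So the cost of the $\QCMA$ protocol exceeds $t=N^{\Omega(1)}$.

Finally, a protocol with $k-1$ messages can be turned into one with $k$ messages, started by Bob, at the price of at most one bit. If Alice starts, we prepend an empty message. If Bob starts, we append the verdict as a last message.
\end{proof}

\begin{remark}
The argument must fail for quantum proofs, by \cite{RS04}, and it fails at the amplification step. Running $J$ verifications in parallel would need $J$ copies of the proof, which are too expensive to guess. The amplification of Marriott and Watrous \cite{MW05} reuses one copy, but it runs the verifier sequentially and so adds messages.
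\end{remark}

\section{Hierarchies, Quantum Proofs, and Oracles}\label{sec:cor}

In this section we derive the three corollaries from Section~\ref{sec:intro}.

\begin{proof}(of Corollary~\ref{cor:hier})
Take the AND of two independent instances of $\Comp_r$, with the roles of the players exchanged in the second.

Suppose that Alice must start; the other case is symmetric. Run the protocol of Theorem~\ref{thm:main} for the first instance in messages $1,\dots,r$, and for the second instance in messages $2,\dots,r+1$. The receiver of message $r$ learns the first verdict, and appends it to message $r+1$. This gives the upper bound.

For the lower bound, consider an $r$-message $\QCMA$ protocol. If Bob starts, fix the second instance to consist of zero maps. If Alice starts, fix the first instance in this way. In both cases the lower bound of Theorem~\ref{thm:main} applies to the instance that remains. The function thus lies in $\MA_{r+1}\subseteq\QCMA_{r+1}$, and lies outside $\QCMA_r\supseteq\MA_r$.
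\end{proof}

\begin{proof}(of Corollary~\ref{cor:qma})
We use the following result of Raz and Shpilka \cite{RS04}: a function with a $\QMA$ protocol of cost $C$ (without prior entanglement) has a one-message $\QMA$ protocol of cost polynomial in $C$. The private-coin protocol for $\Comp_{r+1}$ is a $\QMA$ protocol with an empty proof. So $\Comp_{r+1}$ has a one-message $\QMA$ protocol of cost $\polylog(N)$. The lower bound is Theorem~\ref{thm:main} with $k=r+1$.
\end{proof}

\begin{proof}(of Corollary~\ref{cor:oracle})
Given an oracle tree of cost $C\ge2$, let Merlin name a path to an accepting leaf. The players check all the answers along this path in parallel, each with error at most $1/(3C)$. Checks started by Bob use messages $1,\dots,r$, and their verdicts are appended to message $r+1$. Checks started by Alice use messages $2,\dots,r+1$. The players accept if every answer is confirmed.

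On a yes-instance, the true path is confirmed with probability at least $2/3$. On a no-instance, Merlin's path contains a wrong answer. The first such answer is at a node that the input really reaches, so it is detected with probability at least $2/3$. We obtain a $\QCMA$ protocol for $\Comp_{r+1}$ with $r+1$ messages, started by Bob, of cost $O_r(C^2\log C)$. By Theorem~\ref{thm:main}, $C=N^{\Omega_r(1)}$.
\end{proof}

\end{document}
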